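\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\newcommand{\m}{\mathcal{M}}
\newcommand{\mo}{\mathcal{M}_0}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the non homogeneous constrained flow]{A short proof of convergence for the volume preserving non homogeneous mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertini and Sinestrari proved that a closed strictly convex hypersurface converges to a round sphere when it moves by a nonhomogeneous function of its mean curvature, with the volume or the area held fixed. We give a simpler proof, which also needs fewer assumptions on the speed. The curvature estimates come from three applications of the scalar maximum principle on the whole interval of existence. The main one concerns the mean radius of curvature minus twice the support function, and shows at once that convexity is preserved and that the flow never degenerates.
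\end{abstract}
\maketitle
\noindent {\bf MSC 2020 subject classification} 53E10, 35B40 \bigskip

\section{Introduction}

Fix $n\geq1$ and a smooth embedding $F_0:\m\to\R^{n+1}$ of a closed connected $n$-manifold. Suppose that its image $\mo$ is strictly convex, in the sense that all principal curvatures are positive. We study the hypersurfaces $\mt=F(\m,t)$ defined by
\begin{equation}\label{fl}
\partial_tF=[h(t)-\phi(H)]\,\nu,\qquad F(\cdot,0)=F_0,
\end{equation}
with the following data.
\begin{itemize}
\item $\nu$ is the outer unit normal of $\mt$, and $H$ is the sum of its principal curvatures.
\item The function $\phi\in C^0([0,\infty))\cap C^2((0,\infty))$ satisfies \smallskip
\begin{itemize}
\item[(a)] $\phi(0)=0$ and $\phi(\alpha)\to\infty$ as $\alpha\to\infty$; \smallskip
\item[(b)] $\phi'(\alpha)>0$ for all $\alpha>0$; \smallskip
\item[(c)] $\alpha\phi''(\alpha)\geq-2\phi'(\alpha)$ for all $\alpha>0$. \smallskip
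\end{itemize}
\item The nonlocal term is either
\begin{equation}\label{vpr}
h(t)=\frac1{|\mt|}\int_{\mt}\phi(H)\,d\mu,
\end{equation}
which keeps the enclosed volume fixed, or
\begin{equation}\label{apr}
h(t)=\frac{\int_{\mt}H\phi(H)\,d\mu}{\int_{\mt}H\,d\mu},
\end{equation}
which keeps the area fixed.
\end{itemize}
Our aim is a short proof of the next theorem.

\begin{theorem}\label{main}
Under the above assumptions, the flow \eqref{fl} with $h$ as in \eqref{vpr} (resp.\ \eqref{apr}) has a unique smooth solution, defined for all $t\in[0,\infty)$. The hypersurfaces $\mt$ are strictly convex and converge smoothly, as $t\to\infty$, to a round sphere with the same enclosed volume (resp.\ the same area) as $\mo$.
\end{theorem}

Regularity and convergence of the hypersurfaces are measured by their support functions. The word ``smooth'' means $C^\infty$ when $\phi$ is $C^\infty$ on $(0,\infty)$. If $\phi$ is only $C^m$, with $m\geq2$, the solution cannot be $C^\infty$ in general, and regularity and convergence are meant in $C^{m+1}$.

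Theorem \ref{main} is due to Bertini and Sinestrari \cite{BS}, who assume in addition that
\begin{equation}\label{extra}
\lim_{\alpha\to0}\alpha\phi'(\alpha)=0,\qquad
\lim_{\alpha\to\infty}\frac{\alpha^2\phi'(\alpha)}{\phi(\alpha)}=\infty,\qquad
\lim_{\alpha\to0}\frac{\alpha^2\phi'(\alpha)}{\phi(\alpha)}=0.
\end{equation}
The first two conditions turn out to follow from (a)--(c), and we never use the third. For instance, $\phi(\alpha)=\alpha e^{-1/\alpha}$ is admissible here, although the third limit equals $1$.

For $\phi(H)=H$ the result goes back to Gage \cite{G}, Huisken \cite{Hu} and McCoy \cite{Mc0}. Andrews \cite{An} showed that the monotonicity of the isoperimetric ratio can replace curvature pinching, and Sinestrari \cite{Si} treated all positive powers of $H$ in this way. The proof in \cite{BS} belongs to the same line. It first obtains convexity on finite time intervals from the maximum principle for tensors. It then bounds the speed from above and from below by two versions of Tso's technique \cite{T}. Each version needs its own spherical barrier, which is effective only for a short time, so the estimates have to be restarted and patched together. The argument also calls on a comparison of the inner and outer radii, on the Alexandrov--Fenchel inequalities, and on a $C^{2,\alpha}$ estimate for fully nonlinear equations. The later method of Andrews and Wei \cite{AW}, which covers the higher order mean curvatures too, keeps the restarts and identifies the limit by means of curvature measures.

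None of these barriers, restarts or auxiliary results is needed below. We work with the support function $s$ and use the scalar maximum principle three times.
\begin{enumerate}
\item A reflection argument shows that the Lipschitz constant of $s$ does not increase, whatever the origin. This confines $\mt$ to a fixed ball, and later turns convergence along one sequence of times into full convergence.
\item Tso's quotient, centred at the moving centroid, bounds $H$ from above on the whole interval of existence.
\item If $\sigma$ is the mean of the principal radii of curvature, then $\sigma-2s$ is bounded from above independently of time.
\end{enumerate}
The third step is the main simplification. The term $h$ enters the evolutions of $\sigma$ and of $s$ with the same coefficient. It therefore has an unfavourable sign for $\sigma$, but a favourable one for $\sigma-2s$. The resulting estimate replaces both the preservation of convexity and the lower speed bound of \cite{BS}. Apart from local existence, we quote only the classical estimates for linear equations and Alexandrov's theorem on constant mean curvature.

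Several of the ingredients come from earlier work. The reflection estimate is due to Chow and Gulliver \cite{CG}, and was applied to constrained flows in \cite{Mc1,AW}. A moving centre in Tso's quotient, namely the Steiner point, appears in Chou and Wang \cite{CW}; see also \cite{MW}. The evolution of the radii is standard \cite{U,AMZ}, and in \cite{BS2} it yields a bound that grows linearly in time. Test functions combining the radii with a term of order zero are familiar as well, see \cite{Iv} and, for a time dependent bound along a constrained flow, \cite{WYZ}. From \cite{BS} we take the monotonicity in Lemma \ref{mono} and the insight that a positive lower bound on $h$ prevents degeneration. To our knowledge, the use of $\sigma-2s$ to obtain uniform convexity from this lower bound is new.

Section \ref{Prel} sets up the equation for the support function. Section \ref{Bounds} contains the three estimates and the proof of long time existence, and Section \ref{Conv} proves the convergence. We argue for $\phi\in C^\infty((0,\infty))$, and check at the end that the same proof works for $\phi\in C^m((0,\infty))$, $m\geq2$.

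\section{Preliminaries}\label{Prel}

\subsection*{Notation}
We write $(\cdot,\cdot)$ for the Euclidean inner product. The symbols $g$, $\nabla$ and $\Delta$ refer to the round metric of $\Sn$. For a function $v$ on $\Sn$, set
$$\tau[v]_{ij}=\nabla_i\nabla_jv+v\,g_{ij}.$$
This tensor vanishes if $v(z)=(q,z)$ for some $q\in\R^{n+1}$.

A closed strictly convex hypersurface bounds a convex body $\Omega$, with support function $s(z)=\max_{x\in\Omega}(x,z)$. Its point with outer normal $z$ is $X(z)=s(z)z+\nabla s(z)$, and we use $X$ to regard all geometric quantities as functions on $\Sn$. The tensor $\tau=\tau[s]$ is the differential of $X$, that is, the inverse of the Weingarten operator $A$. Hence
$$H=\tr\tau^{-1},\qquad |A|^2=\tr\tau^{-2}\geq H^2/n,\qquad d\mu=\det\tau\,dz.$$
Conversely, any $s$ with $\tau[s]>0$ is the support function of such a hypersurface. The mean radius of curvature is
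$$\sigma=\frac1n\tr\tau=\frac1n\Delta s+s.$$
On positive definite matrices we define $\Psi(\tau)=-\phi(\tr\tau^{-1})$. Condition (c) is used only through the following lemma.

\begin{lem}\label{speed}
The function $\Psi$ is concave. Moreover,
\begin{equation}\label{lim}
\lim_{\alpha\to0}\alpha\phi'(\alpha)=0,\qquad
\lim_{\alpha\to\infty}\frac{\alpha^2\phi'(\alpha)}{\phi(\alpha)}=\infty.
\end{equation}
\end{lem}
\begin{proof}
Condition (c) says that $\alpha^2\phi'(\alpha)$ is nondecreasing. Thus $\rho\mapsto-\phi(1/\rho)$ is increasing and concave. By the Cauchy--Schwarz inequality,
$$1/\tr\tau^{-1}=\min\{\tr(B\tau B^{T}):\ \tr B=1\},$$
which is a minimum of linear functions of $\tau$. So $\Psi$ is concave.

Integrating $\phi'(x)=x^2\phi'(x)\cdot x^{-2}$ over $[\alpha,2\alpha]$, and over $[\beta,\alpha]$ for $0<\beta<\alpha$, we find
$$\alpha\phi'(\alpha)\leq2\phi(2\alpha),\qquad \alpha^2\phi'(\alpha)\geq\beta\,[\phi(\alpha)-\phi(\beta)].$$
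Since $\beta$ is arbitrary, \eqref{lim} follows from (a).
\end{proof}

\subsection*{Local existence and evolution equations}
The support function of a strictly convex solution of \eqref{fl} satisfies
\begin{equation}\label{sfl}
\partial_ts=h(t)-\phi(H)=h(t)+\Psi(\tau[s]).
\end{equation}
Conversely, a solution of \eqref{sfl} with $\tau>0$ gives the solution $F(x,t)=X(z(x,t),t)$ of \eqref{fl}, where
\begin{equation}\label{ode}
\partial_tz=\tau^{-1}\nabla\phi(H),\qquad z(x,0)=\nu(x,0).
\end{equation}
From now on $\phi$ and $\phi'$ stand for $\phi(H)$ and $\phi'(H)$ when no argument is shown. The derivative of $\Psi$ is the positive definite tensor $a^{ij}=\phi'\,(\tau^{-2})^{ij}$, and
\begin{equation}\label{traces}
a^{ij}\tau_{ij}=\phi'H,\qquad a^{ij}g_{ij}=\phi'|A|^2.
\end{equation}
The linearization of the right side of \eqref{sfl} is thus an elliptic operator plus a term of rank one coming from $h$, and the usual local theory applies. See \cite{Hu,Mc2} for constrained flows, and \cite{Ang} for nonlinearities of finite differentiability.

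\begin{theorem}\label{ste}
Let $s_0\in C^3(\Sn)$ satisfy $\tau[s_0]>0$, and let $\gamma\in(0,1)$. Then \eqref{sfl} has a unique solution with initial value $s_0$ and $\tau>0$ on a maximal interval $[0,T)$, of class $C^{2+\gamma,1+\gamma/2}$ on compact subintervals. It is $C^\infty$ if $s_0$ and $\phi$ are.
\end{theorem}

Let $s$ be the solution starting from the support function of $\mo$, and let $\Omega_t$ be the body bounded by $\mt$. Note that $\mt$ is strictly convex on $[0,T)$ by the definition of $T$. We put $\LL=\partial_t-a^{ij}\nabla_i\nabla_j$.

\begin{prop}\label{evol}
Let $p(t)$ be a $C^1$ curve in $\R^{n+1}$ and let $u(z,t)=s(z,t)-(p(t),z)$. Then
\begin{align}
\LL u&=\phi'|A|^2u-\phi'H+h-\phi-(p',z),\label{eu}\\
\LL\phi&=\phi'|A|^2(\phi-h),\label{ephi}\\
\LL\sigma&\leq-\phi'|A|^2\sigma+\phi'H+h-\phi.\label{esigma}
\end{align}
\end{prop}
\begin{proof}
Equation \eqref{eu} follows from \eqref{sfl}, \eqref{traces} and $\nabla_i\nabla_ju=\tau_{ij}-ug_{ij}$. Equation \eqref{ephi} is the identity $\partial_t\phi=-a^{ij}\tau[h-\phi]_{ij}$. By the concavity of $\Psi$,
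$$\partial_t\sigma=\frac1n\Delta\Psi(\tau)+h-\phi\leq\frac1na^{ij}\Delta\tau_{ij}+h-\phi.$$
Since $\nabla\tau$ is totally symmetric, commuting derivatives on the unit sphere gives
$$\Delta\tau_{ij}=\nabla^k\nabla_i\tau_{kj}=n(\nabla_i\nabla_j\sigma+\tau_{ij}-\sigma g_{ij}).$$
Together with \eqref{traces}, this proves \eqref{esigma}.
\end{proof}

\section{Bounds on the curvature and long time existence}\label{Bounds}

All constants in this section are independent of $t$ and of $T$.

\subsection*{Geometric bounds}
Both choices of $h$ are weighted means of $\phi(H)$. Hence $h=\phi(\bar H)$ for a unique $\bar H(t)$ between $\min_{\mt}H$ and $\max_{\mt}H$.

\begin{lem}\label{mono}
The volume $|\Omega_t|$ is nondecreasing, the area $|\mt|$ is nonincreasing, and
\begin{equation}\label{D}
\bar H\frac d{dt}|\Omega_t|-\frac d{dt}|\mt|=D(t):=\int_{\mt}(H-\bar H)\big(\phi(H)-\phi(\bar H)\big)\,d\mu\geq0.
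\end{equation}
In particular, $\int_{\mt}\phi\,d\mu\leq h|\mt|$.
\end{lem}
\begin{proof}
We have $\frac d{dt}|\Omega_t|=\int_{\mt}(h-\phi)\,d\mu$ and $\frac d{dt}|\mt|=\int_{\mt}H(h-\phi)\,d\mu$, which gives \eqref{D}. One of the two derivatives vanishes by the choice of $h$, so \eqref{D} determines the sign of the other.
\end{proof}

For $q\in\R^{n+1}$, let $\Lambda_q(t)$ be the Lipschitz constant of $z\mapsto s(z,t)-(q,z)$ with respect to the Euclidean distance $|z-y|$ on $\Sn$. The next lemma is the estimate of Chow and Gulliver \cite{CG}; we include its proof.

\begin{lem}\label{refl}
For every $q$, the function $\Lambda_q(t)$ is nonincreasing.
\end{lem}
\begin{proof}
After a translation, $q=0$. Fix $t_0$ and a unit vector $e$, and set $\Lambda=\Lambda_0(t_0)$ and $z^*=z-2(z,e)e$. The function
$$\tilde s(z,t)=s(z^*,t)+2\Lambda\,(z,e)$$
describes a reflected and translated copy of $\mt$, so it solves \eqref{sfl} with the same $h$. Therefore $w=s-\tilde s$ solves the linear parabolic equation $\partial_tw=\tilde a^{ij}\tau[w]_{ij}$, where $\tilde a^{ij}$ is the mean of $D\Psi$ over the segment from $\tau[\tilde s]$ to $\tau[s]$.

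On the hemisphere $\{(z,e)\geq0\}$ we have $2(z,e)=|z-z^*|$. Thus $w\leq0$ there at time $t_0$, and $w=0$ on the boundary at all times. By the maximum principle,
$$s(z,t)-s(z^*,t)\leq\Lambda|z-z^*|\qquad\text{for }(z,e)\geq0,\quad t\geq t_0.$$
Given $y\neq z$ in $\Sn$, the choice $e=(z-y)/|z-y|$ gives $(z,e)>0$ and $z^*=y$. Hence $\Lambda_0(t)\leq\Lambda$.
\end{proof}

\begin{cor}\label{ball}
There is $R>0$ such that $\Omega_t\subset\overline{B}(0,R)$, and so $|s|\leq R$, for all $t\in[0,T)$.
\end{cor}
\begin{proof}
Let $r_0$ be the radius of a sphere of area $|\mo|$. If $\min s(\cdot,t)>r_0$, then $\Omega_t$ contains a ball of radius larger than $r_0$. Since area is monotone under inclusion of convex bodies, this contradicts $|\mt|\leq|\mo|$. So $\min s(\cdot,t)\leq r_0$, and Lemma \ref{refl} gives $s\leq R:=r_0+2\Lambda_0(0)$.
\end{proof}

From now on $p(t)=|\Omega_t|^{-1}\int_{\Omega_t}x\,dx$ is the centroid of $\Omega_t$, and $u=s-(p,z)$.

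\begin{lem}\label{centre}
There are $c,C_0>0$ such that $2c\leq u\leq2R$ and $|p'|\leq C_0h$.
\end{lem}
\begin{proof}
The number $u(z,t)$ is the mean value over $x\in\Omega_t$ of $s(z,t)-(x,z)$, a function with values in $[0,2R]$. The slab of $\Omega_t$ where this function is less than $\delta$ has volume at most $(2R)^n\delta$. For $\delta=\frac12(2R)^{-n}|\Omega_0|$ this is at most $|\Omega_t|/2$, so $u\geq\delta/2=:2c$.

Differentiating the identity $\int_{\Omega_t}(x-p)\,dx=0$ gives
$$|\Omega_t|\,p'=\int_{\mt}(h-\phi)(x-p)\,d\mu.$$
By Lemma \ref{mono}, we conclude that $|\Omega_0|\,|p'|\leq2R\int_{\mt}(h+\phi)\,d\mu\leq4R|\mo|\,h$.
\end{proof}

\subsection*{Upper bound on the speed}
Since the centre follows the body, Tso's quotient is defined on all of $[0,T)$. The error caused by the motion of the centre is of order $h$, and is absorbed by the nonlocal term in \eqref{ephi}.

\begin{prop}\label{upper}
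There is $H^*$ such that $H\leq H^*$ on $[0,T)$.
\end{prop}
\begin{proof}
Let $W=\phi/(u-c)$ and $t_1<T$. Suppose that the maximum of $W$ on $\Sn\times[0,t_1]$ is attained at a positive time. At that point $\nabla W=0$ and $\LL W\geq0$. By \eqref{eu}, \eqref{ephi} and Lemma \ref{centre},
\begin{align*}
0&\leq(u-c)\LL\phi-\phi\,\LL u\\
&=-\phi'|A|^2\,[c\phi+(u-c)h]+\phi\,[\phi'H+\phi-h+(p',z)]\\
&\leq(\phi+h)\Big[-\frac cn\phi'H^2+\phi'H+(1+C_0)\phi\Big].
\end{align*}
Therefore
$$\frac cn\leq\frac1H+(1+C_0)\frac{\phi}{\phi'H^2}.$$
By \eqref{lim}, the right side tends to zero as $H\to\infty$. So $H\leq H_1$ at the maximum point, for a constant $H_1$ independent of $t_1$. It follows that
$$\phi\leq2R\,W\leq2R\max\Big\{\max W(\cdot,0),\ \frac{\phi(H_1)}c\Big\}\qquad\text{on }[0,T),$$
and (a) gives the bound on $H$.
\end{proof}

\begin{cor}\label{hb}
There is $b>0$ such that $b\leq h\leq\phi(H^*)$ on $[0,T)$.
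\end{cor}
\begin{proof}
The upper bound is clear. Set $k=n/(2R)$. The divergence theorem on $\mt$ gives Minkowski's formula $\int_{\mt}Hs\,d\mu=n|\mt|$, so the mean value of $H$ is at least $2k$. On the other hand, $H\leq k+H^*\phi(H)/\phi(k)$ at every point. Taking mean values and using Lemma \ref{mono}, we obtain $h\geq k\phi(k)/H^*=:b$.
\end{proof}

\subsection*{Uniform convexity}
We come to the main estimate.

\begin{prop}\label{convex}
There is $C_1$ such that all principal curvatures of $\mt$ lie in $[1/C_1,H^*]$, for every $t\in[0,T)$.
\end{prop}
\begin{proof}
Let $Z=\sigma-2s$. From \eqref{esigma}, and from \eqref{eu} with the origin in place of $p$, we get
\begin{equation}\label{eZ}
\LL Z\leq-\phi'|A|^2(\sigma+2s)+\phi+3\phi'H-h.
\end{equation}
There is $K>0$ such that
$$\phi(\alpha)+3\alpha\phi'(\alpha)<b+\frac Kn\,\alpha^2\phi'(\alpha)\qquad\text{for all }\alpha\in(0,H^*].$$
Indeed, by (a) and \eqref{lim} the left side is less than $b$ on some interval $(0,\beta]$, while $\alpha^2\phi'(\alpha)$ has a positive minimum on $[\beta,H^*]$.

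Wherever $Z\geq K+4R$ we have $\sigma+2s=Z+4s\geq K$, and then \eqref{eZ} and Corollary \ref{hb} give $\LL Z<0$. By the maximum principle,
$$Z\leq\max\{\max Z(\cdot,0),\,K+4R\}.$$
Thus $\sigma\leq Z+2R$ is bounded. Each radius of curvature is at most $n\sigma$, and each principal curvature is at most $H$, so the proof is complete.
\end{proof}

\subsection*{Long time existence}
The remaining estimates need only linear theory. We use the elliptic and parabolic interior Schauder estimates \cite{GT,Li}, and the theorem of Krylov and Safonov \cite{KS,Li}. The latter states that a bounded solution of a linear, uniformly parabolic equation in nondivergence form, with bounded coefficients and bounded right side, satisfies an interior H\"older estimate depending only on these bounds. As in \cite{CaSi}, we first estimate the speed and then work on each time slice.

\begin{theorem}\label{global}
We have $T=\infty$, and $s(\cdot,t)$ is bounded in every $C^k(\Sn)$ uniformly in $t$.
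\end{theorem}
\begin{proof}
All estimates below hold for $t\in[t_0,T)$, where $t_0\in(0,T)$ is arbitrary but fixed. By Proposition \ref{convex}, $H$ stays in a compact subset of $(0,\infty)$ and $\LL$ is uniformly parabolic. The right side of \eqref{ephi} is bounded. By the Krylov--Safonov theorem $\phi(H)$, and hence $H$, is bounded in $C^\gamma(\Sn)$ for some $\gamma\in(0,1)$.

Proposition \ref{convex} also shows that the Gauss map of $\mt$ is uniformly bi-Lipschitz, and that $\mt$ is locally the graph, over a ball of fixed radius, of a convex function $f$ with bounded $C^2$ norm. We read
$$\Big(\delta_{ij}-\frac{f_if_j}{1+|Df|^2}\Big)f_{ij}=H\sqrt{1+|Df|^2}$$
as a linear elliptic equation with Lipschitz coefficients and $C^\gamma$ right side. The Schauder estimate bounds $A$ in $C^\gamma$. Hence $\tau=A^{-1}$ is bounded in $C^\gamma(\Sn)$, and $s(\cdot,t)$ in $C^{2,\gamma}(\Sn)$. Since $|\partial_ts|\leq\phi(H^*)$, interpolation gives
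$$\|s(\cdot,t)-s(\cdot,t')\|_{C^2}\leq C|t-t'|^{\gamma/(2+\gamma)}.$$
Thus $a^{ij}$ is uniformly H\"older continuous in space and time.

If $Y$ is a Killing field of $\Sn$, the rotational invariance of \eqref{sfl} shows that $v=Ys$ solves
\begin{equation}\label{kill}
\partial_tv=a^{ij}\tau[v]_{ij},
\end{equation}
an equation in which $h$ does not appear. Repeated use of the parabolic Schauder estimate now bounds all spatial derivatives of $s$.

If $T$ were finite, $s(\cdot,t)$ would converge as $t\to T$, uniformly and hence in every $C^k$, to a function with $\tau\geq g/H^*$. Theorem \ref{ste} would then extend the solution beyond $T$, a contradiction.
\end{proof}

This also gives uniqueness for \eqref{fl}. Any solution agrees with ours as long as it is strictly convex, and by Proposition \ref{convex} there can be no first time at which it ceases to be so.

\section{Convergence to a sphere}\label{Conv}

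\subsection*{The limit of the flow}
Thanks to Lemma \ref{refl}, it is enough to find one good sequence of times.

\begin{prop}\label{seq}
There are $q\in\R^{n+1}$, $r>0$ and times $t_j\to\infty$ such that $s(z,t_j)\to r+(q,z)$ in $C^2(\Sn)$.
\end{prop}
\begin{proof}
Since $\bar H\leq H^*$, Lemma \ref{mono} and Corollary \ref{ball} give
$$\int_0^\infty D(t)\,dt\leq H^*|B(0,R)|+|\mo|.$$
Choose $t_j\to\infty$ with $D(t_j)\to0$. By Theorem \ref{global}, we may assume that $s(\cdot,t_j)\to s_\infty$ in $C^2$ and that $\bar H(t_j)\to H_\infty$. By Proposition \ref{convex} we have $\tau[s_\infty]>0$, so $s_\infty$ is the support function of a closed strictly convex hypersurface. Passing to the limit in the definition of $D$, we see that its mean curvature satisfies
$$(H-H_\infty)\big(\phi(H)-\phi(H_\infty)\big)\equiv0,$$
that is, $H\equiv H_\infty$. By Alexandrov's theorem \cite{Al}, a closed connected embedded hypersurface of constant mean curvature in $\R^{n+1}$ is a round sphere.
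\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the convergence remains to be shown. With $q$ and $t_j$ as in Proposition \ref{seq}, we have $\Lambda_q(t_j)\to0$. Lemma \ref{refl} then implies that $\Lambda_q(t)\to0$ as $t\to\infty$. Hence every limit of $s(\cdot,t)$ along a sequence of times tending to infinity has the form $r'+(q,z)$. The radius $r'$ is determined by the preserved volume or area, so $r'=r$. By the bounds of Theorem \ref{global}, the whole family $s(\cdot,t)$ converges to $r+(q,z)$ in every $C^k$.
\end{proof}

\subsection*{Speeds of finite regularity}
Suppose finally that $\phi\in C^m((0,\infty))$ with $2\leq m<\infty$. We only have to justify the differentiations made above.

The solution of Theorem \ref{ste} is of class $C^{2+\gamma,1+\gamma/2}$, so $a^{ij}$ and $h$ are H\"older continuous. Consider the difference quotients of $s$ along a Killing field $Y$, and the difference quotients in time of $s-\int_0^th$. They solve linear parabolic equations whose coefficients and right sides have H\"older bounds independent of the increment. By the Schauder estimates, $Ys$ and $\phi(H)$ are of class $C^{2+\gamma,1+\gamma/2}$ for $t>0$. Thus \eqref{eu}, \eqref{ephi} and \eqref{kill} hold classically, and $a^{ij}$ is $C^1$ in space. The same estimates, applied to \eqref{ephi} with its $C^2$ initial value, give $\|\phi(H)\|_{C^2}\leq Ct^{-1/2}$ near $t=0$, so \eqref{ode} is still uniquely solvable.

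Taking one more difference quotient in \eqref{kill} and using the interior $L^2$ estimates \cite{Li}, we find that $\tau$ belongs locally to $W^{2,1}_2$ for $t>0$. So \eqref{esigma} holds almost everywhere. This inequality is used only in Proposition \ref{convex}. There, for any $N>\max\{\max Z(\cdot,0),K+4R\}$, we have $\LL Z\leq0$ almost everywhere on $\{Z>N\}$. Multiplying by $(Z-N)_+$ and integrating by parts, we obtain
$$\frac d{dt}\int_{\Sn}(Z-N)_+^2\,dz\leq C\int_{\Sn}(Z-N)_+^2\,dz$$
on compact subintervals of $(0,T)$. The integral vanishes for small $t$, so $Z\leq N$ as before.

The iteration in Theorem \ref{global} now stops at a uniform bound in $C^{m+1,\gamma}$ for $t\geq t_0$. As $m+1\geq3$, this suffices to continue the flow, and the convergence holds in $C^{m+1}$.

\end{document}
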